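# A short proof that Knop's tensor envelopes are categories of tilting objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flake and Gruber proved that Knop's tensor envelope of a subobject-finite exact Mal'cev category is the category of tilting objects in a rigid symmetric monoidal highest weight category. They also proved that this category is the abelian envelope whenever one exists. We give a short direct proof of both statements. The new point is that compatibility with the tensor product follows formally from rigidity and Goursat's lemma for binary relations. The proof uses no Ringel duality, no Day convolution and no ternary relations.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field of characteristic zero. Let $\mathcal R$ be an essentially small, subobject-finite, exact regular Mal'cev category with a $k$-valued degree function $\delta$. As in [FG], regular categories are finitely complete; Remark 2 covers Knop's wider convention. We write $\mathcal A=\mathcal T(\mathcal R,\delta)$ for Knop's tensor envelope [Kn], which is recalled in §2.

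Let $\mathcal C$ be a $k$-linear abelian category with finite-dimensional Hom spaces in which every object has finite length. Suppose that its simple objects $L_\lambda$ are indexed by a poset that is *lower finite*, meaning that each set $\{\mu:\mu\le\lambda\}$ is finite. Write $\mathcal C_{\le\lambda}$ and $\mathcal C_{<\lambda}$ for the Serre subcategories generated by the indicated simple objects. Then $\mathcal C$ is a *lower finite highest weight category* if:

- **(H1)** Each $L_\lambda$ has a projective cover $\Delta_\lambda$ and an injective hull $\nabla_\lambda$ in $\mathcal C_{\le\lambda}$, and both $\ker(\Delta_\lambda\to L_\lambda)$ and $\nabla_\lambda/L_\lambda$ lie in $\mathcal C_{<\lambda}$.
- **(H2)** $\operatorname{Ext}^i_{\mathcal C}(\Delta_\lambda,\nabla_\mu)=0$ for $i=1,2$ and all $\lambda,\mu$.

This is one of the equivalent forms of the definition; see [BS, Corollary 3.64] and [FG, §2.1]. An object is *tilting* if it has a filtration by $\Delta$'s and a filtration by $\nabla$'s.

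A *tensor category* is an essentially small $k$-linear abelian rigid monoidal category with $\operatorname{End}(\mathbf 1)=k$. A *tensor functor* is a $k$-linear monoidal functor. A faithful tensor functor $e\colon\mathcal A\to\mathcal E$ to a tensor category is a *weak abelian envelope* if, for every tensor category $\mathcal E'$, composition with $e$ is an equivalence from exact tensor functors $\mathcal E\to\mathcal E'$ to faithful tensor functors $\mathcal A\to\mathcal E'$. It is an *abelian envelope* if $e$ is also full. In the *symmetric* versions, all categories and functors are symmetric.

**Theorem** ([FG, Theorem A], with the refinements of [FG, §5]).

1. *There is a lower finite highest weight category $\mathcal C$ with a rigid symmetric monoidal structure such that $\operatorname{Tilt}(\mathcal C)$ is a monoidal subcategory closed under duals, and $\mathcal A\simeq\operatorname{Tilt}(\mathcal C)$ as $k$-linear symmetric monoidal categories.*
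2. *If $\mathcal A$ has a weak abelian envelope, then $\mathcal A\to\mathcal C$ is an abelian envelope. The same holds for symmetric envelopes.*

### Previous work

For $\underline{\mathrm{Rep}}(S_t)$, Deligne [De] constructed an embedding into a tensor category. Comes and Ostrik [CO] obtained the abelian envelope from a t-structure on the homotopy category. Harman and Snowden [HS] constructed further envelopes using oligomorphic groups.

The general theorem is due to Flake and Gruber, and theirs is the only proof I know of. Later work, such as [FHH] and [FM], establishes the existence of envelopes for particular Knop categories and their subcategories. The highest weight structures in [FHH] and [FGH] are obtained from [FG].

Flake and Gruber first show that Knop's category is triangular in the sense of Sam and Snowden [SS]. They then proceed in three steps.

- They apply the semi-infinite Ringel duality of [BS] to a category of presheaves, and identify the Ringel dual with a heart in $K^b(\mathcal A)$.
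- They develop a calculus of $n$-ary relations and prove a unique factorization theorem for ternary relations. By a criterion of [SS], this makes a Day convolution product exact.
- A second result of [SS] then gives Tor-vanishing and standard filtrations for products of standard presheaves. These are transferred to the heart by a spectral sequence and monoidal Ringel duality.

The same route, with a fresh combinatorial check of the exactness of Day convolution, is taken for another category in [FGH, §3].

### What is new

The statement is theirs; the contribution here is the proof of part (1). We construct the standard objects as complexes whose differentials involve only "downward" relations. Lemma 4 then lets us replace the standard objects in $\operatorname{Hom}^\bullet(\Delta_\lambda\otimes\Delta_\mu,\nabla_\nu)$ by objects of $\mathcal A$, one at a time. This gives Proposition 5, which takes the place of the second and third steps above. The same lemma gives the orthogonality relations from which we build $\mathcal C$ by hand, so Ringel duality is not needed either.

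Several ideas are borrowed. The factorization of relations is Knop's [Kn, §5], and its use as a triangular decomposition follows [SS] and [FG]. Looking for $\mathcal C$ inside $K^b(\mathcal A)$ follows [CO] and [FG]. Sections 4 and 5 give direct versions of familiar arguments about exceptional collections; compare [Be], [BGS, §3] and [BB]. The deduction of (2) in §6 is the argument of [FG, §3.3], included for completeness. Theorems B–D of [FG] are neither used nor reproved.

Beyond Knop's construction and textbook homological algebra, we use three standard facts. As usual, "injective" means monic and "surjective" means extremal epic.

- **Goursat's lemma** ([CKP, Theorem 5.7], [Kn, Proposition A1.2]). In an exact Mal'cev category, let $r\subset a\times b$ surject onto $a$ and $b$. Then the pushout $w$ of $a\leftarrow r\to b$ exists, $a$ and $b$ surject onto it, and $r=a\times_w b$. Conversely, a pullback square of surjections is a pushout.
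- **Hearts** ([BBD, §1.3 and 3.1.17]). The heart of a t-structure is abelian, and ${}^tH^0$ is a cohomological functor to it. Its short exact sequences are the distinguished triangles with all three terms in the heart. For $X,Y$ in the heart, $\operatorname{Ext}^i(X,Y)\to\operatorname{Hom}(X,Y[i])$ is bijective for $i=1$ and injective for $i=2$.
- **Faithfulness** ([CEOP, Theorem 2.4.1], used only in §6). An exact tensor functor between tensor categories is faithful.

## 2. Upward and downward relations

We recall the construction of [Kn, §3]. The category $\mathcal A^0$ has the same objects as $\mathcal R$. The space $\mathcal A^0(x,y)$ has as basis the finitely many *relations*, that is, subobjects $r\subset x\times y$. The composite of $r\subset x\times y$ and $s\subset y\times z$ is $\delta(p)\,t$, where $p\colon r\times_y s\twoheadrightarrow t$ is the surjection onto the image in $x\times z$. We have $\delta(p)=1$ if $p$ is an isomorphism.

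Products in $\mathcal R$ make $\mathcal A^0$ a rigid symmetric monoidal category. Every object is self-dual, and the dual of a relation is its transpose. The category $\mathcal A$ is the Karoubi envelope of $\mathcal A^0$, obtained by adjoining finite direct sums and direct summands.

Call a relation $r$ from $x$ to $y$ *downward* if $r\to x$ is injective and $r\to y$ is surjective. Call it *upward* if its transpose is downward. Let $\mathcal D^0(x,y)$ and $\mathcal U^0(x,y)$ be the spans of the downward and upward relations.

Write $y\preceq x$ if there is a downward relation from $x$ to $y$. Let $I$ be a set of representatives of the isomorphism classes in $\mathcal R$, and put $G_w=\operatorname{Aut}_{\mathcal R}(w)$. An automorphism is determined by its graph, so $G_w$ is finite and $kG_w$ is semisimple.

**Lemma 1.**

(a) *$\mathcal D^0$ and $\mathcal U^0$ are subcategories of $\mathcal A^0$. They are closed under $\otimes$ and exchanged by duality.*

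(b) *$(I,\preceq)$ is a lower finite poset, and $\mathcal D^0(w,w)=\mathcal U^0(w,w)=kG_w$.*

(c) *Composition gives an isomorphism*
$$\bigoplus_{w\in I}\mathcal U^0(w,y)\otimes_{kG_w}\mathcal D^0(x,w)\xrightarrow{\ \sim\ }\mathcal A^0(x,y).$$

*Proof.* (a) Given $x\hookleftarrow r\twoheadrightarrow y\hookleftarrow s\twoheadrightarrow z$, the object $r\times_y s$ injects into $x$ and surjects onto $z$. So the composite is a downward relation, with coefficient $1$. Injections and surjections are stable under products. The statement about duality holds by definition.

(b) The relation $\preceq$ is a preorder by (a). It is lower finite because $x$ has finitely many subobjects $r$, and a quotient of $r$ is determined by its kernel pair in $r\times r$.

A downward relation $x\hookleftarrow r\twoheadrightarrow y$ gives injections of finite sets
$$\operatorname{Sub}(y\times y)\hookrightarrow\operatorname{Sub}(r\times r)\hookrightarrow\operatorname{Sub}(x\times x),$$
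the first by pullback. If also $x\preceq y$, both must be bijective. Then $r=x$, and the diagonal of $x$ is the pullback of a subobject of $y\times y$. That subobject contains the diagonal of $y$, so the kernel pair of $x\twoheadrightarrow y$ is the diagonal. Hence $r$ is the graph of an isomorphism. This proves both remaining claims.

(c) The left side has a basis consisting of the diagrams
$$x\supset a\twoheadrightarrow w\twoheadleftarrow b\subset y\qquad(w\in I),$$
taken modulo $G_w$. Such a diagram composes to the relation $r=a\times_w b$, with coefficient $1$. By Goursat's lemma, every relation $r$ arises from exactly one such basis element: $a$ and $b$ are the images of $r$, and $w$ is the pushout. ∎

**Remark 2.** Knop also allows categories $\mathcal R$ that become finitely complete only after adjoining a strict initial object $\varnothing$, which is read as $0$ in $\mathcal A$. The fibre products used above are pullbacks of surjections, so they are never $\varnothing$. A tensor product of downward relations is downward or zero. With this reading, Lemma 1 and the rest of the paper apply unchanged.

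Let $\mathcal D$ and $\mathcal U$ be the Karoubi envelopes of $\mathcal D^0$ and $\mathcal U^0$. They are subcategories of $\mathcal A$, in general not full. They are closed under $\otimes$ and exchanged by duality. By additivity, Lemma 1(c) extends to an isomorphism
$$\bigoplus_{w\in I}\mathcal U(w,y)\otimes_{kG_w}\mathcal D(X,w)\cong\mathcal A(X,y)\qquad(y\in\mathcal R),\tag{1}$$
which is natural in $X\in\mathcal D$.

Let $\Lambda$ be the set of pairs $\lambda$ consisting of an object $w_\lambda\in I$ and an isomorphism class of simple $kG_{w_\lambda}$-modules. Put $\mu<\lambda$ if $w_\mu\prec w_\lambda$. This makes $\Lambda$ a lower finite poset.

Choose a primitive idempotent $e_\lambda\in kG_{w_\lambda}$ belonging to $\lambda$, and let $P_\lambda=(w_\lambda,e_\lambda)$ be its image. This is an object of both $\mathcal D$ and $\mathcal U$. Each $w\in I$ is a direct sum of objects $P_\lambda$. Duality acts on $G_w$ by inversion, so $P_\lambda^*\cong P_{\lambda^*}$ for an involution $\lambda\mapsto\lambda^*$ with $w_{\lambda^*}=w_\lambda$. This involution preserves the order.

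## 3. Standard complexes and the key lemma

Let $\mathcal K=K^b(\mathcal A)$ be the bounded homotopy category. It contains $\mathcal A$ as the full subcategory of complexes concentrated in degree $0$. It is rigid symmetric monoidal, duals are computed termwise, and $\otimes$ is triangulated in each variable. We write
$$\operatorname{Hom}^i(X,Y)=\mathcal K(X,Y[i]),\qquad \operatorname{Hom}^\bullet=\bigoplus_i\operatorname{Hom}^i.$$
The spaces $\operatorname{Hom}^\bullet(X,Y)$ are finite-dimensional. For complexes over $\mathcal A$, $\mathcal D$ or $\mathcal U$, the symbols $\mathcal A(X,Y)$, $\mathcal D(X,Y)$ and $\mathcal U(X,Y)$ denote Hom complexes.

**Lemma 3.** *For each $\lambda$ there is a bounded complex over $\mathcal D$,*
$$\Delta_\lambda=(P_\lambda\to\Delta^1_\lambda\to\Delta_\lambda^2\to\cdots),$$
*with $P_\lambda$ in degree $0$, such that each $\Delta^i_\lambda$ with $i>0$ is a finite direct sum of objects $P_\mu$ with $\mu<\lambda$, and $\mathcal D(\Delta_\lambda,w)$ is exact for all $w\in I\setminus\{w_\lambda\}$.*

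*Proof.* By a module we mean a $k$-linear functor from $\mathcal D^0$ to finite-dimensional vector spaces. Let $M$ be a module supported on a finite order ideal $J\subset I$. The natural map
$$\bigoplus_{w\in J}\mathcal D(w,-)\otimes_{kG_w}M(w)\longrightarrow M$$
is surjective, and it is bijective at the maximal elements of $J$. Its source is supported on $J$ and, by semisimplicity, is a finite direct sum of modules $\mathcal D(P_\mu,-)$ with $w_\mu\in J$. By induction on $|J|$, the module $M$ has a finite resolution by such sums.

Apply this to the submodule $M\subset\mathcal D(P_\lambda,-)$ formed by the values at objects $w\prec w_\lambda$. By Yoneda's lemma, the resolution of $M$ followed by the inclusion of $M$ has the form $\mathcal D(\Delta_\lambda,-)$ for a complex as required. ∎

For example, in $\underline{\mathrm{Rep}}(S_t)$ the complex attached to the one-point set $x$ is the counit $x\to\mathbf 1$.

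Put $\nabla_\lambda=(\Delta_{\lambda^*})^*$. This is a complex over $\mathcal U$ in degrees $\le0$, with degree-zero term isomorphic to $P_\lambda$. There are evident chain maps
$$\Delta_\lambda\to P_\lambda\to\nabla_\lambda,$$
and we call their composite $c_\lambda$.

**Lemma 4 (key lemma).** *For every bounded complex $Y$ over $\mathcal U$, the composite*
$$\mathcal U(P_\lambda,Y)\subset\mathcal A(P_\lambda,Y)\longrightarrow\mathcal A(\Delta_\lambda,Y)$$
*is a quasi-isomorphism. In particular, $\operatorname{Hom}^\bullet(P_\lambda,Y)\to\operatorname{Hom}^\bullet(\Delta_\lambda,Y)$ is surjective.*

*Proof.* Filtering $Y$ by degree and using additivity, we reduce to the case where $Y$ is a single object $y\in\mathcal R$. The differentials of $\Delta_\lambda$ lie in $\mathcal D$, so (1) gives an isomorphism of complexes
$$\mathcal A(\Delta_\lambda,y)\cong\bigoplus_{w\in I}\mathcal U(w,y)\otimes_{kG_w}\mathcal D(\Delta_\lambda,w).$$
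The summands with $w\ne w_\lambda$ are exact, by Lemma 3 and the semisimplicity of $kG_w$. The complex $\mathcal D(\Delta_\lambda,w_\lambda)$ is $kG_{w_\lambda}e_\lambda$, placed in degree $0$. So the remaining summand is $\mathcal U(w_\lambda,y)e_\lambda=\mathcal U(P_\lambda,y)$. ∎

The next statement is all that we need to know about tensor products.

**Proposition 5.** *$\operatorname{Hom}^i(\Delta_\lambda\otimes\Delta_\mu,\nabla_\nu)=0$ for all $\lambda,\mu,\nu$ and all $i\ne0$.*

*Proof.* Both $P_\lambda^*\otimes\nabla_\nu$ and $\nabla_\nu\otimes\Delta_\mu^*$ are complexes over $\mathcal U$. Apply Lemma 4 to the first with weight $\mu$, and to the second with weight $\lambda$. By rigidity we obtain surjections
$$\operatorname{Hom}^i(P_\lambda\otimes P_\mu,\nabla_\nu)\twoheadrightarrow\operatorname{Hom}^i(P_\lambda\otimes\Delta_\mu,\nabla_\nu)\twoheadrightarrow\operatorname{Hom}^i(\Delta_\lambda\otimes\Delta_\mu,\nabla_\nu).$$
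The first space is isomorphic to $\operatorname{Hom}^i(\Delta_{\nu^*},P_\mu^*\otimes P_\lambda^*)$. By Lemma 4 again, it is a quotient of $\operatorname{Hom}^i(P_{\nu^*},P_\mu^*\otimes P_\lambda^*)$, which vanishes for $i\ne0$. ∎

Let $\mathcal K_{<\lambda}$ be the thick subcategory of $\mathcal K$ generated by the $P_\mu$ with $\mu<\lambda$. The cones of $\Delta_\lambda\to P_\lambda$ and $P_\lambda\to\nabla_\lambda$ lie in $\mathcal K_{<\lambda}$, and hence so does the cone of $c_\lambda$. By induction, $\mathcal K_{<\lambda}$ is also generated by the $\Delta_\mu$ with $\mu<\lambda$, and by the $\nabla_\mu$ with $\mu<\lambda$. Likewise, each of the families $(\Delta_\mu)_{\mu\in\Lambda}$ and $(\nabla_\mu)_{\mu\in\Lambda}$ generates $\mathcal K$ as a thick subcategory.

**Lemma 6.**

(a) *$\operatorname{Hom}^i(\Delta_\lambda,T)=0=\operatorname{Hom}^i(T,\nabla_\lambda)$ for $T\in\mathcal A$ and $i\ne0$.*

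(b) *$\operatorname{Hom}^\bullet(\Delta_\lambda,\Delta_\mu)$ is $k\cdot\mathrm{id}$ if $\lambda=\mu$, and is zero unless $\lambda\le\mu$.*

(c) *$\operatorname{Hom}^\bullet(\Delta_\lambda,\nabla_\mu)$ has basis $c_\lambda$ if $\lambda=\mu$, and is zero otherwise.*

*Proof.* For $T\in\mathcal R$, the first equality in (a) follows from Lemma 4. Additivity and duality give the rest of (a).

By Lemma 4,
$$\operatorname{Hom}^\bullet(\Delta_\lambda,P_\mu)=e_\mu\,\mathcal U(w_\lambda,w_\mu)\,e_\lambda.$$
This is $ke_\lambda$ if $\lambda=\mu$, and is zero unless $\lambda\le\mu$. So if $\lambda\not<\mu$, the functor $\operatorname{Hom}^\bullet(\Delta_\lambda,-)$ kills $\mathcal K_{<\mu}$, and it sends both maps $\Delta_\mu\to P_\mu\to\nabla_\mu$ to isomorphisms. This proves (b), and it proves (c) when $\lambda\not<\mu$.

If $\lambda<\mu$, then $\operatorname{Hom}^\bullet(\Delta_\lambda,\nabla_\mu)\cong\operatorname{Hom}^\bullet(\Delta_{\mu^*},\nabla_{\lambda^*})$, which is zero by the case just treated. ∎

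## 4. The abelian monoidal category

For a family $S$ of objects of $\mathcal K$, let $\langle S\rangle$ be the smallest full subcategory that contains $S$ and $0$ and is closed under isomorphisms and extensions.

**Lemma 7.** *Every $X\in\mathcal K$ lies in $\langle\,\Delta_\lambda[i]:\operatorname{Hom}^i(X,\nabla_\lambda)\ne0\,\rangle$.*

*Proof.* The space $V(X)=\bigoplus_\lambda\operatorname{Hom}^\bullet(X,\nabla_\lambda)$ is finite-dimensional, by Lemma 6(c) and because the $\Delta$'s generate $\mathcal K$. We use induction on its dimension. If $V(X)=0$, then $X=0$ because the $\nabla$'s generate $\mathcal K$.

Otherwise choose a nonzero $f\colon X\to\nabla_\lambda[i]$ with $\lambda$ minimal. Then $\operatorname{Hom}^\bullet(X,-)$ kills $\mathcal K_{<\lambda}$, which contains the cone of $c_\lambda$. So $f$ factors through $c_\lambda[i]$. Complete the resulting map to a triangle
$$X'\to X\to\Delta_\lambda[i]\to X'[1].$$
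By Lemma 6(c), the map $V(\Delta_\lambda[i])\to V(X)$ is injective with image $kf$. Hence $V(X')=V(X)/kf$, compatibly with weights and degrees. Now apply the induction hypothesis to $X'$. ∎

Define
$$\begin{aligned}
\mathcal K^{\le0}&=\{X:\operatorname{Hom}^i(X,\nabla_\lambda)=0\text{ for all }\lambda\text{ and all }i<0\},\\
\mathcal K^{\ge0}&=\{X:\operatorname{Hom}^i(\Delta_\lambda,X)=0\text{ for all }\lambda\text{ and all }i<0\},
\end{aligned}$$
and put $\mathcal K^{\ge1}=\mathcal K^{\ge0}[-1]$. Duality exchanges $\mathcal K^{\le0}$ and $\mathcal K^{\ge0}$. Lemmas 6(c) and 7 give
$$\mathcal K^{\le0}=\langle\,\Delta_\lambda[i]:\lambda\in\Lambda,\ i\ge0\,\rangle.\tag{2}$$

**Proposition 8.** *The pair $(\mathcal K^{\le0},\mathcal K^{\ge0})$ is a t-structure. Its heart $\mathcal C$ contains $\mathcal A$ and all $\Delta_\lambda$ and $\nabla_\lambda$, and is closed under tensor products and duals.*

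*Proof.* The axioms on shifts are clear, and $\operatorname{Hom}(\mathcal K^{\le0},\mathcal K^{\ge1})=0$ by (2).

To construct the truncation triangle of $X$, put
$$m_\lambda(X)=\sum_{i\ge0}\dim\operatorname{Hom}(\Delta_\lambda[i],X).$$
These numbers all vanish exactly when $X\in\mathcal K^{\ge1}$. By Lemma 6(c), and because the $\nabla$'s generate $\mathcal K$, they vanish outside some finite order ideal $\Gamma\subset\Lambda$. List $\Gamma$ so that larger elements come first.

If $f\colon\Delta_\lambda[i]\to X$ is nonzero with $i\ge0$, replace $X$ by the cone of $f$. By Lemma 6(b), this lowers $m_\lambda$ by one and leaves $m_\mu$ unchanged unless $\mu\le\lambda$. So the vector $(m_\mu)$ stays supported on $\Gamma$ and decreases lexicographically. After finitely many steps we obtain a map from the original $X$ to an object of $\mathcal K^{\ge1}$. Its fibre lies in $\mathcal K^{\le0}$ by (2) and the octahedral axiom. Thus we have a t-structure.

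Lemma 6(a) gives $\mathcal A\subset\mathcal C$. The complex $\Delta_\lambda$ lies in $\mathcal K^{\le0}$ by (2). It lies in $\mathcal K^{\ge0}$ because it is an iterated extension of the objects $\Delta_\lambda^i[-i]$ with $i\ge0$. The heart is closed under duals, so it also contains $\nabla_\lambda$.

By Proposition 5, $\Delta_\lambda\otimes\Delta_\mu\in\mathcal K^{\le0}$. By (2), $\mathcal K^{\le0}$ is therefore closed under $\otimes$. By duality so is $\mathcal K^{\ge0}$, and hence so is $\mathcal C$. ∎

Thus $\mathcal C$ is an abelian rigid symmetric monoidal category with finite-dimensional Hom spaces. It contains $\mathcal A$ as a full symmetric monoidal subcategory closed under duals.

## 5. The highest weight structure

We finish the proof of part (1) by showing that $\mathcal C$ is a highest weight category whose tilting objects are those of $\mathcal A$.

**Simple objects.** Let $L_\lambda\ne0$ be the image of $c_\lambda$ in $\mathcal C$. Every nonzero object of $\mathcal C$ receives a nonzero map from some $\Delta_\mu$, since otherwise it would lie in $\mathcal K^{\le0}\cap\mathcal K^{\ge1}=0$. By Lemma 6(c), every nonzero subobject of $\nabla_\lambda$ therefore contains $L_\lambda$. Dually, every proper subobject of $\Delta_\lambda$ lies in $\ker c_\lambda$.

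So $L_\lambda$ is simple, and it is both the socle of $\nabla_\lambda$ and the head of $\Delta_\lambda$. An isomorphism $L_\lambda\cong L_\mu$ gives a nonzero map $\Delta_\lambda\to\nabla_\mu$, which forces $\lambda=\mu$.

**Composition factors.** For any Serre subcategory of $\mathcal C$, the objects of $\mathcal K$ whose cohomology objects ${}^tH^i$ all lie in it form a thick subcategory.

Suppose inductively that $\nabla_\mu\in\mathcal C_{\le\mu}$ for all $\mu<\lambda$. Then all objects of $\mathcal K_{<\lambda}$ have their cohomology in $\mathcal C_{<\lambda}$. Applying this to the cone of $c_\lambda$ gives
$$\ker c_\lambda,\ \operatorname{coker}c_\lambda\in\mathcal C_{<\lambda}.$$
Hence $\Delta_\lambda,\nabla_\lambda\in\mathcal C_{\le\lambda}$, which completes the induction. Since the $\nabla$'s generate $\mathcal K$, the same observation shows that every object of $\mathcal C$ has finite length, with composition factors among the $L_\lambda$.

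**The axioms.** Lemma 6(c) and the comparison of Ext with Hom in a heart give (H2). For $\mu\le\lambda$, consider the exact sequence
$$\operatorname{Hom}(\Delta_\lambda,\nabla_\mu/L_\mu)\to\operatorname{Ext}^1_{\mathcal C}(\Delta_\lambda,L_\mu)\to\operatorname{Ext}^1_{\mathcal C}(\Delta_\lambda,\nabla_\mu)=0.$$
The first term vanishes because the head $L_\lambda$ of $\Delta_\lambda$ is not a composition factor of $\nabla_\mu/L_\mu$. So $\Delta_\lambda$ is projective in $\mathcal C_{\le\lambda}$, and it is the projective cover of $L_\lambda$ there. Dually, $\nabla_\lambda$ is the injective hull. This proves (H1).

**Tilting objects.** By Lemmas 6(a) and 7, every $T\in\mathcal A$ lies in $\langle\Delta_\lambda:\lambda\in\Lambda\rangle$, so it has a $\Delta$-filtration in $\mathcal C$. Dualizing a $\Delta$-filtration of $T^*$ gives a $\nabla$-filtration of $T$. Thus $T$ is tilting.

Conversely, let $X$ be tilting. By Lemma 6(a),
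$$\operatorname{Hom}^i(T,X)=0=\operatorname{Hom}^i(X,T)\qquad(T\in\mathcal A,\ i\ne0).$$
Write $X=(X^a\to\cdots\to X^b)$ with $a\le0\le b$. If $b>0$, the inclusion $X^b[-b]\to X$ is null-homotopic, so $X^{b-1}\to X^b$ is a split epimorphism. Since $\mathcal A$ is idempotent complete, we can remove a contractible summand and lower $b$. Dually, if $a<0$ we can raise $a$. Hence $X$ is isomorphic to an object of $\mathcal A$.

This proves part (1). ∎

## 6. Abelian envelopes

Let $\iota\colon\mathcal A\to\mathcal C$ be the inclusion, and let $e\colon\mathcal A\to\mathcal E$ be a weak abelian envelope. Since $e$ is faithful, $\operatorname{End}_{\mathcal A}(\mathbf 1)=k$, so $\mathcal C$ is a tensor category. The universal property gives an exact tensor functor $F\colon\mathcal E\to\mathcal C$ with $Fe\cong\iota$ as tensor functors. Being exact, $F$ is faithful. It suffices to show that $F$ is an equivalence.

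For $X\in\mathcal K$, applying $\iota$ and $e$ termwise gives a complex $\iota X$ over $\mathcal C$ and a complex $eX$ over $\mathcal E$. The finite filtration of $X$ by degree gives a spectral sequence
$$E_1^{pq}={}^tH^q(X^p)\Longrightarrow{}^tH^{p+q}(X).$$
As $\mathcal A\subset\mathcal C$, its only nonzero row is the complex $\iota X$. So $H^i(\iota X)\cong{}^tH^i(X)$, naturally in $X$. For $X\in\mathcal C$ we obtain natural isomorphisms
$$F\big(H^i(eX)\big)\cong H^i(\iota X)\cong\begin{cases}X&\text{if } i=0,\\0&\text{if } i\ne0.\end{cases}$$
Since $F$ is faithful, $eX$ has cohomology only in degree $0$.

Define $G\colon\mathcal C\to\mathcal E$ by $G(X)=H^0(eX)$. Then $FG\cong\mathrm{id}_{\mathcal C}$. The long exact cohomology sequence shows that $G$ is exact. The tensor product of $\mathcal E$ is exact by rigidity, so the Künneth maps
$$H^0(eX)\otimes H^0(eY)\to H^0(eX\otimes eY)\cong H^0\big(e(X\otimes Y)\big)$$
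are isomorphisms. They make $G$ a tensor functor with $G\iota\cong e$ as tensor functors.

Now $GF$ and $\mathrm{id}_{\mathcal E}$ are exact tensor functors whose restrictions along $e$ are monoidally isomorphic. The universal property gives $GF\cong\mathrm{id}_{\mathcal E}$. So $F$ is an equivalence, and the fully faithful functor $\iota$ is an abelian envelope.

In the symmetric case, $e$ and $F$ are symmetric. The Künneth maps respect the symmetry, so $G$ is symmetric too, and the same argument applies. This proves part (2). ∎
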